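\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ki}{\mathcal{I}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\km}{\mathcal{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} #2\par\smallskip}

\begin{document}

\title{Dominant Rational Maps Between Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2003 Sheppard showed that a non-constant morphism from a hypersurface in $\PP^N$, $N\geq 4$, to a smooth hypersurface of general type in $\PP^N$ arises by pulling back the target under an endomorphism of $\PP^N$. For plane curves, and for rational maps in any dimension, the corresponding statement is false. We prove that it holds in every dimension, and for all dominant rational maps, if the target $Y$ is very general and its degree $e$ satisfies
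\[
e-\sqrt{e}\geq 2N.
\]
The source $X$ may be any hypersurface with at most canonical singularities. In particular $e$ divides the degree $d$ of $X$, and every dominant rational map $X\dashrightarrow Y$ is a finite morphism of degree $(d/e)^N$. For a very general plane curve of degree at least $7$ this determines all its coverings by smooth plane curves, and it shows that a recent inequality of Chen, Lazarsfeld and Moretti is always an equality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y=\{G=0\}\subset\PP^N$ be a smooth hypersurface of degree $e$. Which smooth hypersurfaces $X\subset\PP^N$ dominate $Y$, and by which rational maps? There is one obvious construction. If $f_0,\ldots,f_N$ are general forms of degree $k$, then
\begin{equation}\label{eq:induced}
F=G(f_0,\ldots,f_N)
\end{equation}
defines a smooth hypersurface of degree $ke$, which $(f_0:\ldots:f_N)$ maps onto $Y$. The problem is to decide whether there are any others.

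For morphisms between hypersurfaces of dimension at least three, with target of general type, the answer is in \cite{She03}. Coverings between plane curves were studied in \cite{HKO08} and \cite{CLM26}, where those of degree two and those of the least conceivable degree are classified. Rational maps from a very general source are the subject of \cite{GP08,LLZ19}. To our knowledge the problem has remained open for plane curves, for surfaces in $\PP^3$, and for rational maps in higher dimensions.

Special targets do admit further maps (cf.~Example \ref{ex:fermat}), and so does every plane quartic (cf.~Example \ref{ex:quartic}). A uniform answer therefore needs both a genericity assumption and a lower bound on $e$. We show that \eqref{eq:induced} accounts for all dominant rational maps as soon as $Y$ is very general and
\begin{equation}\label{eq:bound}
e-\sqrt{e}\geq 2N.
\end{equation}
Nothing is assumed about the degree of $X$ or about its moduli.

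The rest of this section fixes the notation and lists the results which we quote. The theorems are stated in Section \ref{sec:main}, where they are also derived from an extension theorem and three lemmas. Section \ref{sec:extension} proves the former and Section \ref{sec:technical} the latter.

\subsection{Assumptions and Notation}\label{subsec:notation}
We work over $\C$, and $N\geq 2$. Throughout,
\begin{itemize}
\item $X=\{F=0\}\subset\PP^N$ is a hypersurface of degree $d$ with at most canonical singularities,
\item $Y=\{G=0\}\subset\PP^N$ is a smooth hypersurface of degree $e$, and
\item $\pi:X\dashrightarrow Y$ is a dominant rational map.
\end{itemize}
In particular $X$ is normal, and every smooth $X$ is allowed.

We call $\pi$ \emph{induced} if there are forms $f_0,\ldots,f_N$ of the same degree $k$, without common zero in $\PP^N$, such that \eqref{eq:induced} holds and $\pi$ is the restriction of $\Phi=(f_0:\ldots:f_N)$. In that case $\Phi$ is finite and flat of degree $k^N$, and $X=\Phi^{-1}(Y)$ as schemes. Hence $d=ke$, and $\pi$ is a finite morphism of degree $k^N$.

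We abbreviate $G(f_0,\ldots,f_N)$ by $G(f)$. The geometric genus of an integral curve $\Gamma$ is denoted by $g(\Gamma)$. \emph{Very general} means outside a countable union of proper closed subsets of the parameter space. On normal surfaces we use Mumford's pull-back and intersection product for Weil divisors (cf.~\cite{Mum61}).

\subsection{Valuations}\label{subsec:valuations}
Let $\sigma:P'\to\PP^n$ be a projective birational morphism with $P'$ normal, and let $E\subset P'$ be a prime divisor. We write $\ord_E$ for its valuation and
\[
A(E)=1+\ord_E(K_{P'}-\sigma^*K_{\PP^n})
\]
for its log discrepancy. $E$ is \emph{exceptional} if $\sigma(E)$ has codimension at least two. We need the following facts.
\begin{itemize}
\item[(V1)] If $\{F=0\}\subset\PP^n$ has at most canonical singularities, then
\[
\ord_E(F)\leq A(E)-1
\]
for every exceptional $E$. This is inversion of adjunction (cf.~\cite{KM98} Theorem 5.50). General hyperplane sections again have at most canonical singularities (cf.~\cite{KM98} Lemma 5.17).
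\item[(V2)] Let $\ki\neq 0$ be an ideal sheaf on $\PP^n$ and $m\geq n$. Suppose that a local regular function $h$ satisfies
\[
\ord_E(h)\geq m\cdot\ord_E(\ki)-A(E)+1
\]
for all prime divisors $E$ on a log resolution of $\ki$, that is, $h$ lies in the multiplier ideal of $\ki^m$. Then $h\in\ki^{m-n+1}$. This is Skoda's Theorem (cf.~\cite{Laz04} Theorem 9.6.21).
\item[(V3)] Every exceptional $E$ is ruled. This is due to Abhyankar (cf.~\cite{Kol96} Theorem VI.1.2).
\end{itemize}

\subsection{Bogomolov Instability}\label{subsec:bogomolov}
We regard Chern classes on $\PP^N$ as integers. If a torsion free sheaf $\kf$ of rank two on $\PP^N$ satisfies $c_1(\kf)^2>4c_2(\kf)$, then it has a subsheaf of rank one whose first Chern class is greater than $\frac12c_1(\kf)$ (cf.~\cite{Bog79}, and \cite{HL10} Theorems 3.4.1 and 7.3.1).

\subsection{Very General Hypersurfaces}\label{subsec:general}
A very general hypersurface $Y\subset\PP^N$ of degree $e\geq 2N+1$ has the following two properties.
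\begin{itemize}
\item[(G1)] $Y$ contains no rational curve.
\item[(G2)] Let $W\subset\PP^N$ be an irreducible subvariety of dimension $w\geq 1$ with $W\not\subset Y$. Let $\nu:\widetilde W\to W$ be a log resolution of $(W,W\cap Y)$, and let $D$ be the reduced preimage of $Y$. Then
\[
H^0\big(\widetilde W,\ko(K_{\widetilde W}+D)\otimes\nu^*\ko(2N+1-w-e)\big)\neq 0.
\]
\end{itemize}
Property (G1) is trivial for $N=2$ and is Clemens' Theorem \cite{Cle86} otherwise. Property (G2) is the non-vanishing theorem of Pacienza and Rousseau (cf.~\cite{PR07}, Theorem 2 of the arXiv version). The numerical inequality which it gives for $w=1$ is due to Xi Chen \cite{Che04}.

\section{The Main Results}\label{sec:main}

We first treat very general targets, with no restriction on $d$, and then arbitrary smooth targets, for $d$ in a range which is quadratic in $e$.

\subsection{Very General Targets}

\begin{theorem}\label{thm:main}
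Let $N\geq 2$, and let $Y\subset\PP^N$ be a very general hypersurface of degree $e$.

Suppose that $e-\sqrt{e}\geq 2N$.

Then for every hypersurface $X\subset\PP^N$ with at most canonical singularities, every dominant rational map $\pi:X\dashrightarrow Y$ is induced. In particular $e$ divides $d=\deg(X)$, and $\pi$ is a finite morphism of degree $(d/e)^N$.
\end{theorem}

For small $N$ the hypothesis reads as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$N$ & $2$ & $3$ & $4$ & $5$ & $6$\\
\hline
$e\geq$ & $7$ & $9$ & $12$ & $14$ & $16$\\
\hline
\end{tabular}
\end{center}
We spell out the first two cases.

\begin{corollary}\label{cor:curves}
Let $Y=\{G=0\}$ be a very general plane curve of degree $e\geq 7$.

Then a smooth plane curve covers $Y$ if and only if its equation is $G(f_0,f_1,f_2)$ for three forms of the same degree without common zero, and every covering is given by such a triple. \hfill$\Box$
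\end{corollary}

Harui, Komeda and Ohbuchi \cite{HKO08} classified the double coverings between smooth plane curves. The strongest general result so far is due to Chen, Lazarsfeld and Moretti. They prove
\begin{equation}\label{eq:clm}
\deg(\pi)\geq (d/e)^2
\end{equation}
for all smooth $Y$ of degree $e\geq 3$, and they show for $e\geq 4$ that $\pi$ is induced if equality holds (cf.~\cite{CLM26} Theorem A and Proposition 1.3). They also give coverings for which \eqref{eq:clm} is strict. By Corollary \ref{cor:curves} a very general curve of degree $e\geq 7$ has no covering of the latter kind.

\begin{corollary}
Let $Y\subset\PP^3$ be a very general surface of degree $e\geq 9$, and let $X\subset\PP^3$ be a surface with at most rational double points.

Then every inclusion of function fields $\C(Y)\subseteq\C(X)$ over $\C$ comes from an endomorphism $\Phi$ of $\PP^3$ with $X=\Phi^{-1}(Y)$. \hfill$\Box$
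\end{corollary}

For $N\geq 4$, Sheppard reaches the conclusion of Theorem \ref{thm:main} for every smooth $Y$ of general type and every integral $X$, provided that $\pi$ is a morphism (cf.~\cite{She03} Theorem 2). For morphisms in these dimensions his result is thus stronger than ours. His proof starts from the Grothendieck--Lefschetz Theorem, which yields an extension of $\pi$ with only finitely many base points, none of them on $X$. This is not available for $N\leq 3$ or for rational maps. For $N\geq 4$ the new content of Theorem \ref{thm:main} is that $\pi$ has no points of indeterminacy.

The next example shows that a lower bound on $e$ is needed even among targets of general type.

\begin{example}\label{ex:quartic}
Every smooth plane quartic $Y$ is covered by a smooth plane curve of degree $9$. As $4$ does not divide $9$, such a covering is not induced.

Choose coordinates in which $(1:0:0)$ is a flex of $Y$ with tangent $z=0$. Then
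\[
G=y^3(\alpha x+\alpha' y)+z\cdot h(x,y,z),
\]
where $(\alpha,\alpha')\neq(0,0)$ and $\beta=h(1,0,0)\neq 0$. The polynomial
\[
P(t,u,v)=t^{-3}\,G(u,tv,t^3)=v^3(\alpha u+\alpha' tv)+h(u,tv,t^3)
\]
is weighted homogeneous of degree $9$ for the weights $1,3,2$.

The surface $\{P=0\}\subset\C^3$ is smooth outside the origin. For $t\neq 0$ this holds because the substitution is \'etale. For $t=0$ we have $P_u=\alpha v^3+3\beta u^2$ and $P_v=3\alpha uv^2$. If $\alpha\neq 0$, both vanish only for $u=v=0$. If $\alpha=0$, then $P_u=0$ gives $u=0$, and $P_t=\alpha'v^4=0$ gives $v=0$.

Now substitute for $t,u,v$ general ternary forms of degrees $1,3,2$. They have no common zero, and by generic smoothness $P(t,u,v)=0$ is a smooth curve of degree $9$. It is mapped onto $Y$ by $(u:tv:t^3)$.
\end{example}

\subsection{Arbitrary Smooth Targets}

\begin{theorem}\label{thm:smooth}
Let $N\geq 2$, let $Y\subset\PP^N$ be any smooth hypersurface of degree $e\geq 2N+3$, and let $X\subset\PP^N$ be a hypersurface of degree $d$ with at most canonical singularities.

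Suppose that
\begin{equation}\label{eq:small}
d\leq\frac{(e-N-2)\cdot(e-N+1)}{N+2}.
\end{equation}

Then every dominant rational map $X\dashrightarrow Y$ is induced.
\end{theorem}

For fixed $N$ the right hand side of \eqref{eq:small} has the best possible order of growth in $e$. This is shown by the following example, which for $N=2$ is \cite{CLM26} Example 1.5.

\begin{example}\label{ex:fermat}
Let $e\geq 3$, and let $Y$ be the smooth hypersurface with equation
\[
G=y_1^e+\ldots+y_{N-1}^e+z\cdot\big(x^{e-1}+z^{e-1}\big).
\]
The substitution $x=u^e$, $y_i=tv_i^{e-1}$, $z=t^e$ turns $G$ into $t^e\cdot F$, where $F$ is the Fermat polynomial of degree $d=e(e-1)$ in $t,u,v_1,\ldots,v_{N-1}$. On the chart $t=1$ one sees that the resulting map $X\dashrightarrow Y$ has degree $e(e-1)^{N-1}$. This differs from $(d/e)^N$, so the map is not induced.
\end{example}

\subsection{The Proofs}

Bogomolov instability extends $\pi$ to a rational map $\Phi=(f_0:\ldots:f_N)$ of $\PP^N$ whose degree $k$ is close to $d/e$ (cf.~Theorem \ref{thm:extension}). Thus
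\[
G(f)=F\cdot Q
\]
for some form $Q$. As in \cite{She03}, the task is to show that the residual hypersurface $\{Q=0\}$ is empty. The difficulty lies in the base locus $\Bs(\Phi)$, which may have codimension two and may meet $X$.

We prove two statements which point in opposite directions. On the one hand, every component of $\{Q=0\}$ has multiplicity at least $e-2N$. For components which dominate $Y$ this follows from adjunction (cf.~Lemma \ref{lem:dominant}), and for the others by differentiating the conclusion of Skoda's Theorem (cf.~Lemma \ref{lem:contracted}). The reduced hypersurface underlying $\{G(f)=0\}$ is therefore only moderately singular along $\Bs(\Phi)$. On the other hand, if $Y$ is very general and $\Bs(\Phi)$ is not empty, then this reduced hypersurface must be very singular there (cf.~Lemma \ref{lem:valuation}). Condition \eqref{eq:bound} makes the two estimates incompatible.

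\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $u=e-2N$. The hypothesis says $u\geq\sqrt e$. Since $e>4$ we get $u\geq 3$, so Theorem \ref{thm:extension} applies. It provides $\Phi$ and $Q$, with $d/k>e-N-2$.

Suppose that $\Bs(\Phi)=\emptyset$. By Lemma \ref{lem:dominant} and Lemma \ref{lem:contracted} the hypersurface $\{Q=0\}$ has no component, so $Q$ is a non-zero constant. After rescaling the $f_j$ we have $F=G(f)$, and $\pi$ is induced.

It remains to exclude that $\Bs(\Phi)\neq\emptyset$. By the same two lemmas each component of $\{Q=0\}$ has multiplicity greater than $d/k-N+1>u-1$, and thus at least $u$.

Let $c$ be the codimension of $\Bs(\Phi)$, so that $2\leq c\leq N$. We restrict all forms to a general linear subspace $\PP^c\subseteq\PP^N$ and keep their names. The base ideal $\ki$ now has a finite, non-empty zero set, $G(f)$ is still non-zero, and $\{F=0\}\subset\PP^c$ has at most canonical singularities by (V1). The reduced divisor $\Lambda\subset\PP^c$ underlying $\{G(f)=0\}$ satisfies
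\[
\Lambda\leq\ddiv(F)+\tfrac1u\ddiv(Q).
\]
Let $E$ be the exceptional divisor given by Lemma \ref{lem:valuation}, and let $v=\ord_E(\ki)>0$. Then $\ord_E(Q)\leq\ord_E\big(G(f)\big)=ev$. With (V1) we obtain
\[
A(E)+uv\;\leq\;\ord_E(\Lambda)\;\leq\;\ord_E(F)+\tfrac1u\ord_E(Q)\;<\;A(E)+\tfrac{e}{u}\,v.
\]
Hence $u^2<e$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Take $\Phi$ and $Q$ from Theorem \ref{thm:extension}. As above it suffices to show that $\Bs(\Phi)=\emptyset$. By Lemma \ref{lem:contracted} (a), $Q$ has multiplicity at least $e-N+1$ at each base point. But $Q\neq 0$, and by \eqref{eq:small}
\[
\deg(Q)=ek-d<\frac{(N+2)\cdot d}{e-N-2}\leq e-N+1.
\]
So there is no base point.
\end{proof}

\subsection{Some Remarks}

The genericity of $Y$ is used only in Lemma \ref{lem:valuation}. Theorem \ref{thm:main} therefore holds for each smooth $Y$ which satisfies \eqref{eq:bound}, (G1) and (G2). We do not know whether its conclusion holds on a Zariski open set of targets. The obstacle is that we have no bound on the degree of the varieties $W$ to which (G2) is applied.

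We do not claim that \eqref{eq:bound} is sharp. For plane curves the conclusion fails for $e=4$ and holds for $e\geq 7$, while the cases $e=5$ and $e=6$ remain open. In these two degrees the Hurwitz formula no longer forces the rank-two sheaf of Section \ref{sec:extension} to be unstable.

\section{$\pi$ extends to $\PP^N$}\label{sec:extension}

The extension of maps from a divisor to the ambient variety has been studied by Serrano, Reider and Paoletti (cf.~\cite{Ser87,Rei91,Pao95}, and \cite{Laz97} Exercise 4.12). For $N=2$, Steps 1 and 2 of the proof below are the argument of \cite{CLM26} Lemma 1.1 and Proposition 2.1, and an inequality like \eqref{eq:kd} is used in the proof of their Theorem A. We begin with a form of the Hurwitz inequality.

\begin{lemma}\label{lem:hurwitz}
Let $B\subset\PP^N$ be an integral hypersurface of degree $b$ with a dominant rational map to $Y$. Let $\Gamma$ be the intersection of $B$ with a general plane, and let $\ell_B$ be the degree of the pull-back of $\ko_Y(1)$ to the normalisation of $\Gamma$.

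Then
\[
(e-N-1)\cdot\ell_B\leq 2g(\Gamma)-2.
\]
\end{lemma}

\begin{proof}
Choose a resolution $\widetilde B\to B$ on which the map becomes a morphism $\rho:\widetilde B\to Y$. It is generically finite, so $K_{\widetilde B}-\rho^*K_Y$ is effective. The preimage $\widetilde\Gamma$ of $\Gamma$ is cut out by the pull-backs of $N-2$ general hyperplanes. By Bertini's Theorem it is the normalisation of $\Gamma$, and it does not lie in the ramification divisor. By adjunction
\[
(e-N-1)\cdot\ell_B=\rho^*K_Y.\widetilde\Gamma\leq K_{\widetilde B}.\widetilde\Gamma=2g(\Gamma)-2-(N-2)\cdot b.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:extension}
Let $\pi:X\dashrightarrow Y$ be as in Subsection \ref{subsec:notation}, and suppose that $e\geq 2N+3$.

Then there are forms $f_0,\ldots,f_N$ of degree $k\geq 1$ without common factor such that
\begin{itemize}
\item[(a)] $\Phi=(f_0:\ldots:f_N)$ restricts to $\pi$,
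\item[(b)] $G(f)=F\cdot Q$ for a non-zero form $Q$, and
\item[(c)] $d/k>e-N-2\geq N+1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X^\circ\subseteq X$ be the set of smooth points at which $\pi$ is defined. Its complement has codimension at least two in $X$. Let $\km$ be the reflexive sheaf on $X$ which extends the line bundle $\pi^*\ko_Y(1)$ on $X^\circ$, and let $s_0,\ldots,s_N\in H^0(X,\km)$ be the sections which define $\pi$. After a general change of coordinates on the target, the set $\{s_0=s_1=0\}\subset X^\circ$ also has codimension at least two.

A general plane $\Pi\subseteq\PP^N$ misses both of these sets and meets $X$ transversally in a smooth curve $C$ of degree $d$. For $\ell=\deg(\km|_C)$, Lemma \ref{lem:hurwitz} gives
\begin{equation}\label{eq:ell}
(e-N-1)\cdot\ell\leq d(d-3)<d^2.
\end{equation}

\step{1}{There are coprime forms $f_0,f_1$ of degree $k$, with $1\leq k<d/2$, such that $f_0s_1=f_1s_0$ on $X$.}
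Let $\kf$ be the kernel of
\[
\ko_{\PP^N}^{\oplus 2}\longrightarrow\km,\qquad (h_0,h_1)\longmapsto h_0s_1-h_1s_0.
\]
It is torsion free of rank two, and on $\Pi$ we have the exact sequence
\[
0\longrightarrow\kf|_\Pi\longrightarrow\ko_\Pi^{\oplus 2}\longrightarrow\km|_C\longrightarrow 0.
\]
Thus $c_1(\kf)=-d$ and $c_2(\kf)=\ell$. Since $e-N-1\geq 4$, we get $d^2>4\ell$ from \eqref{eq:ell}.

By Subsection \ref{subsec:bogomolov}, $\kf$ has a subsheaf of rank one whose double dual is $\ko_{\PP^N}(-k)$ with $k<d/2$. The inclusion into $\ko_{\PP^N}^{\oplus 2}$ extends to the double dual. This gives a pair $(f_0,f_1)\neq(0,0)$ of forms of degree $k$ with $f_0s_1=f_1s_0$ on $X$. Their greatest common divisor has degree less than $d$, so it is not divisible by $F$, and we may cancel it. Finally $k\geq 1$, because $s_1/s_0$ is not constant.

\step{2}{Proof of (a).}
For each $j$ the rational section $f_0s_j/s_0=f_1s_j/s_1$ of $\ko_X(k)$ is regular outside a set of codimension two. As $X$ is normal, it is regular everywhere. Since $H^1\big(\PP^N,\ko(k-d)\big)=0$, it is the restriction of a form $f_j$. These forms have no common factor by Step 1, and they satisfy (a).

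\step{3}{Proof of (b).}
By (a), $F$ divides $G(f)$. If $G(f)$ were zero, then $\Phi$ would map $\PP^N$ dominantly to $Y$. This is impossible, since $Y$ carries a non-zero holomorphic form of degree $N-1$.

\step{4}{Proof of (c).}
We may assume that $\Pi$ is also general with respect to $\Phi$ and $Q$. Then $\Phi|_\Pi$ has finitely many base points. Blowing them up successively we obtain a smooth surface $S$ and a morphism $\varphi:S\to\PP^N$. Let $H$ be the pull-back of a line in $\Pi$, and let the $E_i$ be the total transforms of the exceptional curves. Then
\begin{equation}\label{eq:classes}
L=\varphi^*\ko(1)=kH-\sum_i m_iE_i,\qquad C'=dH-\sum_i c_iE_i,
\end{equation}
where $C'$ is the strict transform of $C$. Here $m_i\geq 1$, and $c_i\in\{0,1\}$ because $C$ is smooth. Consequently
\[
\ell=L.C'\geq kd-\sum_i m_i^2=k(d-k)+L^2.
\]
The divisor $\varphi^*Y\in|eL|$ contains $C'$, and $L$ is nef, so $eL^2\geq\ell$. We conclude that
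\begin{equation}\label{eq:kd}
k(d-k)\leq\tfrac{e-1}{e}\cdot\ell.
\end{equation}
Set $x=d/k>2$. From \eqref{eq:ell} and \eqref{eq:kd} we get
\[
x+1+\frac{1}{x-1}=\frac{d^2}{k(d-k)}>\frac{e(e-N-1)}{e-1}=e-N-\frac{N}{e-1}>e-N-\frac12.
\]
The left hand side increases with $x$ for $x\geq 2$. At $e-N-2\geq 3$ its value is at most $e-N-\frac12$. Hence $x>e-N-2$.
\end{proof}

\section{The Technical Details}\label{sec:technical}

In the first two lemmas we assume $e\geq 2N+3$ and take $\Phi$, $k$ and $Q$ from Theorem \ref{thm:extension}. We write $\ki$ for the ideal sheaf generated by the $f_j$. Its zero set $\Bs(\Phi)$ has codimension at least two. Each irreducible component $B$ of $\{Q=0\}$ is mapped into $Y$ by $\Phi$. By its \emph{multiplicity} we mean its coefficient in $\ddiv(Q)$. The case $B=X$ is allowed.

\begin{lemma}\label{lem:dominant}
Let $B$ be a component of $\{Q=0\}$ of multiplicity $a$ which dominates $Y$.

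Then $\Bs(\Phi)\neq\emptyset$ and $a>d/k-1$.
\end{lemma}

\begin{proof}
We work on the surface $S$ with the notation of \eqref{eq:classes}. Let $b=\deg(B)$, and let $\Gamma'=bH-\sum_i\mu_iE_i$ be the strict transform of the integral curve $B\cap\Pi$. Setting $y=\sum_i m_i\mu_i$ we have
\begin{equation}\label{eq:y}
\ell_B+y=L.\Gamma'+y=kb.
\end{equation}

Lemma \ref{lem:hurwitz} and the adjunction formula give
\[
(e-N-1)\cdot\ell_B\leq\Gamma'^2+K_S.\Gamma'=\Gamma'^2-3b+\sum_i\mu_i<\Gamma'^2+y.
\]
Moreover $C'.\Gamma'=db-\sum_i c_i\mu_i\geq db-y$. The divisor $\varphi^*Y-C'-a\Gamma'$ is effective and does not contain $\Gamma'$. Intersecting it with $\Gamma'$ we find
\[
e\cdot\ell_B\;\geq\;C'.\Gamma'+a\cdot\Gamma'^2\;>\;db-(a+1)\cdot y+a\cdot(e-N-1)\cdot\ell_B.
\]
Since $a\geq 1$, it follows that $db<(a+1)\cdot y+(N+1)\cdot\ell_B$. In view of \eqref{eq:y} this means
\[
\big(\tfrac dk-a-1\big)\cdot y+\big(\tfrac dk-N-1\big)\cdot\ell_B<0.
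\]
The second summand is non-negative by Theorem \ref{thm:extension} (c). Hence $y>0$, so that there is a base point, and $a+1>d/k$.
\end{proof}

\begin{lemma}\label{lem:contracted}
\begin{itemize}
\item[(a)] $Q$ is a section of $\ki^{e-N+1}\otimes\ko_{\PP^N}(ek-d)$.
\item[(b)] Let $B$ be a component of $\{Q=0\}$ of multiplicity $a$ which does not dominate $Y$. Then $\Bs(\Phi)\neq\emptyset$ and $a>d/k-N+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $E$ be a prime divisor on a log resolution of $\ki$. If $\ord_E(\ki)>0$, then $E$ is exceptional, and (V1) yields
\[
\ord_E(Q)=\ord_E\big(G(f)\big)-\ord_E(F)\geq e\cdot\ord_E(\ki)-A(E)+1.
\]
If $\ord_E(\ki)=0$, the same inequality holds because $A(E)\geq 1$. Now apply (V2).

(b) At a general point of $B$ the form $Q$ has multiplicity exactly $a$. So some partial derivative $Q_a$ of $Q$ of order $a$ does not vanish identically on $B$. Its degree is $ek-d-a$.

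The restriction of $\Phi$ to $B\setminus\big(\Bs(\Phi)\cup\{Q_a=0\}\big)$ has fibres of positive dimension. Take an irreducible curve in one of them. Let $\delta$ be the degree of its closure, and let $\nu:\Delta\to\PP^N$ be the normalisation of that closure. Since $\Phi\circ\nu$ is constant, all $\nu^*f_j$ are constant multiples of one non-zero section $\zeta$ of $\nu^*\ko(k)$. This section has $k\delta>0$ zeros, and they lie over $\Bs(\Phi)$. In particular $\Bs(\Phi)\neq\emptyset$.

If $a>e-N+1$, the asserted inequality follows from $d\leq ek$. Suppose that $a\leq e-N+1$. By (a), $Q$ lies in $(f_0,\ldots,f_N)^{e-N+1}$ locally on $\C^{N+1}\setminus\{0\}$. By the Leibniz rule $Q_a$ lies locally in $(f_0,\ldots,f_N)^{e-N+1-a}$. The non-zero section $\nu^*Q_a$ is therefore divisible by $\zeta^{e-N+1-a}$. Comparing degrees gives
\[
(ek-d-a)\cdot\delta\geq(e-N+1-a)\cdot k\delta,
\]
that is, $(a+N-1)\cdot k\geq d+a>d$.
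\end{proof}

We turn to the opposite estimate. It is obtained on the normalised blow-up of the base ideal, whose singularities we do not control. We therefore need the following version of adjunction. It is a standard property of the different, and we include a direct proof.

\begin{lemma}\label{lem:adjunction}
Let $\Sigma$ be a normal projective surface, $\Gamma\subset\Sigma$ an integral curve, and $\Theta$ an effective Weil divisor which does not contain $\Gamma$. Let $i$ be the number of points of the normalisation of $\Gamma$ which lie over the support of $\Theta$.

Then
\[
(K_\Sigma+\Gamma+\Theta).\Gamma\geq 2g(\Gamma)-2+i.
\]
\end{lemma}

\begin{proof}
Let $\tau:\widetilde\Sigma\to\Sigma$ be the minimal resolution, and write
\[
\tau^*(K_\Sigma+\Gamma+\Theta)=K_{\widetilde\Sigma}+\widetilde\Gamma+\widetilde\Theta+Z,
\]
where $\widetilde\Gamma$ and $\widetilde\Theta$ are the strict transforms and $Z$ is an exceptional $\mathbb{Q}$-divisor. Suppose that an exceptional divisor $T$ satisfies
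\begin{equation}\label{eq:nef}
\big(K_{\widetilde\Sigma}+\widetilde\Gamma+\widetilde\Theta+T\big).R\geq 0\quad\text{for all exceptional curves }R.
\end{equation}
Then $(T-Z).R\geq 0$ for all $R$, and the negative definiteness of the exceptional locus implies $Z\geq T$. As $\tau$ is minimal we have $K_{\widetilde\Sigma}.R\geq 0$. So $T=0$ satisfies \eqref{eq:nef}, and $Z\geq 0$.

Now let $p\in\widetilde\Gamma$ be a point with $\tau(p)\in\Theta$ and $p\notin\widetilde\Theta$. The fibre of $\tau$ through $p$ is a connected curve which meets $\widetilde\Theta$. Hence there are distinct exceptional curves $R_1,\ldots,R_r$ such that $p\in R_1$, consecutive ones meet, and $R_r$ meets $\widetilde\Theta$. Put $T=R_1+\ldots+R_r$. For each $j$ we have
\[
\big(K_{\widetilde\Sigma}+R_j\big).R_j\geq-2\quad\text{and}\quad\big(\widetilde\Gamma+\widetilde\Theta+T-R_j\big).R_j\geq 2.
\]
For the remaining exceptional curves every term in \eqref{eq:nef} is non-negative. Thus $T$ satisfies \eqref{eq:nef}, and $Z\geq R_1$.

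It follows that each of the $i$ points contributes at least one to $\big(\widetilde\Theta+Z\big).\widetilde\Gamma$. Since $\big(K_{\widetilde\Sigma}+\widetilde\Gamma\big).\widetilde\Gamma\geq 2g(\Gamma)-2$, the lemma is proved.
\end{proof}

The last lemma concerns arbitrary rational maps with isolated base points. The hypersurface $X$ plays no role in it.

\begin{lemma}\label{lem:valuation}
Let $Y=\{G=0\}\subset\PP^N$ be a smooth hypersurface of degree $e$ which satisfies {\rm(G1)} and {\rm(G2)}. Let $2\leq c\leq N$, and let $f_0,\ldots,f_N$ be forms of degree $k$ on $\PP^c$ with $G(f)\neq 0$. Denote by $\ki$ the ideal sheaf which they generate, and by $\Lambda\subset\PP^c$ the reduced divisor underlying $\{G(f)=0\}$.

Suppose that the zero set of $\ki$ is finite and non-empty.

Then there is an exceptional divisor $E$ over $\PP^c$ such that $v=\ord_E(\ki)$ is positive,
\[
\ord_E\big(G(f)\big)=ev,\qquad\text{and}\qquad\ord_E(\Lambda)\geq A(E)+(e-2N)\cdot v.
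\]
\end{lemma}

\begin{proof}
Let $\sigma:P'\to\PP^c$ be the normalised blow-up of $\ki$, and let $\psi:P'\to\PP^N$ be the morphism defined by the $f_j$. Let $E_1,\ldots,E_r$ be the exceptional prime divisors of $\sigma$, and set $v_j=\ord_{E_j}(\ki)>0$. With $H=\sigma^*\ko(1)$ and $L=\psi^*\ko(1)$ we have
\begin{equation}\label{eq:T}
\sum_j v_jE_j\sim kH-L.
\end{equation}
Each $E_j$ is contracted to a point, and $L$ is $\sigma$-ample. So $\psi$ maps $E_j$ finitely onto a variety $W_j$ of dimension $c-1\geq 1$, and $\delta_j=L^{c-1}.E_j$ is positive. We write $\Lambda'$ for the strict transform of $\Lambda$.

\step{1}{$\ord_{E_j}\big(G(f)\big)=ev_j$ for all $j$, and $\psi^{-1}(Y)=\Lambda'$ as sets.}
By (V3) the variety $E_j$ contains a rational curve, and hence so does $W_j$. By (G1), $W_j\not\subset Y$. Thus no $E_j$ occurs in the divisor
\[
\psi^*Y=\sigma^*\ddiv\big(G(f)\big)-e\sum_j v_jE_j,
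\]
which gives both assertions.

\step{2}{Reduction to a surface.}
Let $M\subseteq\PP^N$ be a general linear subspace of codimension $c-2$, and put $\Sigma=\psi^{-1}(M)$. By the theorems of Bertini and Seidenberg, $\Sigma$ is a normal surface, possibly disconnected, which meets the singular locus of $P'$ in finitely many points. Weil divisors on $P'$ can therefore be restricted to $\Sigma$, and
\[
K_\Sigma=\big(K_{P'}+(c-2)L\big)|_\Sigma.
\]
Moreover, the divisor $\Xi=\big(\Lambda'+\sum_jE_j\big)|_\Sigma$ is reduced, and $L.E_j|_\Sigma=\delta_j$.

\step{3}{Every component $\Gamma$ of $E_j|_\Sigma$ satisfies
\[
(K_\Sigma+\Xi).\Gamma\geq(e-2N+c-2)\cdot L.\Gamma.
\]}
Take $\widetilde W_j$ and $D$ as in (G2), and let $h$ be the hyperplane class on $\widetilde W_j$. Since $w=c-1$, the class $K_{\widetilde W_j}+D-(e-2N+c-2)\,h$ is effective. The preimage of $M$ in $\widetilde W_j$ is a smooth irreducible curve $\Gamma_j$. It is the normalisation of $W_j\cap M$, and it meets $D$ transversally, say in $i_j$ points. Hence
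\[
2g(\Gamma_j)-2+i_j=\big(K_{\widetilde W_j}+D+(c-2)\,h\big).h^{c-2}\geq(e-2N+c-2)\cdot\deg(W_j).
\]

The normalisation of $\Gamma$ is a finite covering of $\Gamma_j$, say of degree $n$, and $L.\Gamma=n\cdot\deg(W_j)$. Let $i(\Gamma)$ be the number of its points which are mapped into $Y$. By the Hurwitz formula
\[
2g(\Gamma)-2+i(\Gamma)\geq n\cdot\big(2g(\Gamma_j)-2+i_j\big)\geq(e-2N+c-2)\cdot L.\Gamma.
\]
The set $\psi^{-1}(Y)\cap\Sigma$ is the support of a Cartier divisor on $\Sigma$, so by Step 1 it is the support of $\Lambda'|_\Sigma$. The $i(\Gamma)$ points thus lie over $\Theta=\Xi-\Gamma$, and Lemma \ref{lem:adjunction} gives the claim.

\step{4}{Conclusion.}
By the definition of the log discrepancy,
\[
K_\Sigma+\Xi\sim\Big(\sigma^*(K_{\PP^c}+\Lambda)+(c-2)L+\sum_j\big(A(E_j)-\ord_{E_j}(\Lambda)\big)E_j\Big)\Big|_\Sigma.
\]
We intersect this with $T=\sum_jv_jE_j|_\Sigma$. As $T$ is contracted by $\sigma$, we have $T.H=0$. Furthermore $T.L=\sum_jv_j\delta_j$, and $T.E_j|_\Sigma=-\delta_j$ by \eqref{eq:T}. Therefore
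\[
(K_\Sigma+\Xi).T=\sum_j\delta_j\cdot\big(\ord_{E_j}(\Lambda)-A(E_j)+(c-2)\,v_j\big).
\]
By Step 3 the left hand side is at least $(e-2N+c-2)\sum_jv_j\delta_j$. We arrive at
\[
\sum_j\delta_j\cdot\big(\ord_{E_j}(\Lambda)-A(E_j)-(e-2N)\,v_j\big)\geq 0.
\]
At least one summand is non-negative. Together with Step 1 this shows that the corresponding $E_j$ has the required properties.
\end{proof}

\begin{thebibliography}{CLM26}

\bibitem[Bog79]{Bog79}
F.~A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. \textbf{13} (1979), 499--555.

\bibitem[Che04]{Che04}
X.~Chen, \emph{On algebraic hyperbolicity of log varieties}, Commun. Contemp. Math. \textbf{6} (2004), 513--559.

\bibitem[Cle86]{Cle86}
H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 629--636.

\bibitem[CLM26]{CLM26}
N.~Chen, R.~Lazarsfeld, and F.~Moretti, \emph{Surfaces without normal models in $\mathbf{P}^3$}, preprint, arXiv:2612.45570.

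\bibitem[GP08]{GP08}
L.~Guerra and G.~P. Pirola, \emph{On rational maps from a general surface in $\PP^3$ to surfaces of general type}, Adv. Geom. \textbf{8} (2008), 289--307.

\bibitem[HKO08]{HKO08}
T.~Harui, J.~Komeda, and A.~Ohbuchi, \emph{Double coverings between smooth plane curves}, Kodai Math. J. \textbf{31} (2008), 257--262.

\bibitem[HL10]{HL10}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Laz97]{Laz97}
R.~Lazarsfeld, \emph{Lectures on linear series}, Complex Algebraic Geometry, IAS/Park City Math. Ser., vol.~3, Amer. Math. Soc., 1997, pp.~161--219.

\bibitem[Laz04]{Laz04}
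R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LLZ19]{LLZ19}
Y.~Lee, Y.~Luo, and D.-Q. Zhang, \emph{Morphisms from a very general hypersurface}, arXiv:1908.06894.

\bibitem[Mum61]{Mum61}
D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem[Pao95]{Pao95}
R.~Paoletti, \emph{Free pencils on divisors}, Math. Ann. \textbf{303} (1995), 109--123.

\bibitem[PR07]{PR07}
G.~Pacienza and E.~Rousseau, \emph{On the logarithmic Kobayashi conjecture}, J. Reine Angew. Math. \textbf{611} (2007), 221--235, arXiv:math/0603712.

\bibitem[Rei91]{Rei91}
I.~Reider, \emph{Some applications of Bogomolov's theorem}, Problems in the Theory of Surfaces and Their Classification, Sympos. Math., vol.~XXXII, Academic Press, 1991, pp.~367--410.

\bibitem[Ser87]{Ser87}
F.~Serrano, \emph{Extension of morphisms defined on a divisor}, Math. Ann. \textbf{277} (1987), 395--413.

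\bibitem[She03]{She03}
D.~C. Sheppard, \emph{Towards characterizing morphisms between high dimensional hypersurfaces}, preprint, arXiv:math/0302005.

\end{thebibliography}

\end{document}
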